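\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath}

\title{Bulk-edge correspondence from an explicit Bloch frame \\ for periodic two-dimensional models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SCH}{SCh}
\DeclareMathOperator{\EI}{Ei}
\DeclareMathOperator{\SEI}{SEi}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

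\maketitle

\begin{abstract}
A short proof is given of the theorem of Avila, Schulz-Baldes and Villegas-Blas that the Chern number of a group of Bloch bands is the difference of the edge indices in the two adjacent gaps. An identity between two Hermitian $2L\times 2L$ matrices turns the decaying solutions at one real energy into a frame of the stabilized Bloch bundle over the cut Brillouin torus. The jump of this frame across the cut is exactly the unitary whose winding number is the edge index. The hopping matrices need not be invertible. The same frame also yields the $\ZM_2$-correspondence for odd time reversal symmetry.

\vspace{.1cm}

MSC: 81V70, 47B36, 15A63
\end{abstract}

\section{Introduction}
\label{sec-intro}

That the edge states of a lattice model determine the Chern numbers of its bands was shown by Hatsugai \cite{Hat} for the Harper model. Proofs allowing for disorder were then found by Kellendonk, Richter and Schulz-Baldes \cite{KRS} and by Elbau and Graf \cite{EG}. For periodic models with $L$ orbitals per cell, Avila, Schulz-Baldes and Villegas-Blas \cite{ASV} encoded the decaying solutions at a gap energy $E$ in a loop $U^E$ of unitary $L\times L$ matrices, and called its winding number the edge index $\EI(E)$. Their central result \cite[Theorem~2]{ASV} is that $\Ch(P)=\EI(E_+)-\EI(E_-)$ for the spectral projection $P$ between two gap energies $E_-<E_+$, and likewise in each sector of a conserved spin component. They identify $\EI(E)$ with an edge current and then appeal to the $K$-theoretic results of \cite{KRS}. They also anticipate that Bloch theory alone should suffice.

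\vspace{.2cm}

Several other proofs are now available. Schulz-Baldes and Toniolo \cite{ST} relate $U^E$ to the exponential map of $K$-theory. Graf and Porta \cite{GP} let the energy run over a complex contour, so that the decaying solutions form a bundle over a second torus (see also \cite{BGO} for pumps in the continuum). This bundle then has to be compared with the Bloch bundle. The comparison is made by analytic continuation of the band functions in \cite{GP}, by cobordism invariance of the index by Hayashi \cite{Hay}, and by Bott periodicity by Natori \cite{Nat}. The most elementary general treatment that we know of is the recent one by Hou and Zhang \cite{HZ}, who express the Chern numbers of both bundles through the integral of a three-form over a three-torus. Singular hopping matrices are allowed in \cite{Hay,HZ}. Special classes of models can be treated by direct calculation \cite{Sha}.

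\vspace{.2cm}

The aim of this paper is to prove the theorem of \cite{ASV} without any intermediate invariant (see Theorem~\ref{theo-main}). The energy is real and fixed throughout, so there is no second torus and no comparison of bundles. Nor are the edge bands or their crossings analyzed. Instead, a frame $F$ of the Bloch bundle, enlarged by a summand without curvature, is written down as a product of four matrices. It satisfies $F(k,0)=F(k,2\pi)\,U^E(k)$, and the theorem is then Stokes' formula. Two short calculations lead to this frame. The first shows that a certain quadratic form vanishes on the boundary values of decaying solutions (Proposition~\ref{prop-neutral}). The second shows that the enlarged Bloch matrix is congruent to a combination of the real and imaginary parts of the same form (Proposition~\ref{prop-congruence}). Periodicity is essential here, in contrast to \cite{KRS,EG}, and the local information on crossings obtained in \cite{HZ} is not addressed.

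\vspace{.2cm}

The ingredients have classical antecedents. Comparing a Hermitian Laurent polynomial with its value at $1$, and describing the difference by a pair of Lagrangian planes, is the idea behind the splitting theorems of Novikov \cite{Nov} and Ranicki \cite{Ran}. Proposition~\ref{prop-congruence} is a variant of the Hermitian linearization of matrix polynomials \cite{GLR}, and Proposition~\ref{prop-neutral} uses an argument familiar from Wiener-Hopf factorization. The formula \eqref{eq-U} for $U^E$ is that of a reflection matrix in the form of Mahaux and Weidenm\"uller \cite{MW}, see also \cite{PBO,ST}. No result from these works is needed below. What appears to be new is the frame \eqref{eq-frame} and the proof it provides.

\vspace{.2cm}

Sections~\ref{sec-models} and \ref{sec-half} contain the definitions and the complete proof. Section~\ref{sec-TRI} is a supplement in which the $\ZM_2$-correspondence \cite[Theorem~4]{ASV} is read off from the same frame.

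\section{Periodic Hamiltonians on the plane}
\label{sec-models}

\subsection{Jacobi operators and Bloch matrices}
\label{sec-Jacobi}

Let $k\in\SM^1=\RM/2\pi\ZM$ be the quasi-momentum along the edge and $\theta$ the one across it. After a Fourier transform along the edge, the Hamiltonian $H$ on $\ell^2(\ZM^2,\CM^L)$ is supposed to be the direct integral of Jacobi operators on $\ell^2(\ZM,\CM^L)$,
\begin{equation}
\label{eq-H}
(H(k)\psi)_n\;=\;A(k)\,\psi_{n+1}+B(k)\,\psi_n+A(k)^*\,\psi_{n-1}
\;.
\end{equation}
Here $A(k)$ and $B(k)=B(k)^*$ are arbitrary $L\times L$ matrices depending smoothly on $k\in\SM^1$. The Bloch matrices are
$$
H(k,\theta)\;=\;A(k)\,e^{\imath\theta}+B(k)+A(k)^*\,e^{-\imath\theta}
\;,
\qquad (k,\theta)\in\TM^2\;,
$$
and $E\in\RM$ lies in a gap of $H$ if all $H(k,\theta)-E$ are invertible. The models of \cite{ASV} are those with $A(k)=T_2^*+e^{-\imath k}T_3^*$ and $B(k)=e^{\imath k}T_1^*+e^{-\imath k}T_1+V$. The invertibility hypothesis made there is not needed here. Hence longer periods and any finite hopping range fit into \eqref{eq-H} after an enlargement of the unit cell.

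\vspace{.2cm}

The orientation is fixed by letting $e^{\imath\theta}$ be the symbol of the left shift. This agrees with the definition of the half-space operator in \cite[Section~3]{ASV}. If $e^{\imath\theta}$ is assigned to the right shift, as in \cite[Section~2]{ASV}, then $\theta$ is reversed and all Chern numbers change sign.

\subsection{Chern numbers and frames}
\label{sec-Chern}

For a smooth family $Q$ of orthogonal projections on $\TM^2$ and a smooth loop $W$ of unitary matrices, set
$$
\Ch(Q)\;=\;\int_{\TM^2}\frac{dk\,d\theta}{2\pi\imath}\;\Tr\bigl(Q\,[\partial_kQ,\partial_\theta Q]\bigr)
\;,
\qquad
\Wind(W)\;=\;\int_{\SM^1}\frac{dk}{2\pi\imath}\;\partial_k\ln\det W(k)
\;.
$$
A frame of $Q$ is a smooth family of matrices whose columns form a basis of the range of $Q$. The only topological fact needed is the following standard one.

\begin{proposi}
\label{prop-Stokes}
If $F$ is a frame of $Q$ on the cylinder $\SM^1\times[0,2\pi]$ and $F(k,0)=F(k,2\pi)W(k)$ with $W(k)$ unitary, then $\Ch(Q)=\Wind(W)$. Moreover, $\Ch$ is additive for orthogonal sums.
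\end{proposi}

\noindent {\bf Proof.} The orthonormal frame $\Gamma=F(F^*F)^{-1/2}$ satisfies the same boundary relation. From $Q=\Gamma\Gamma^*$ and $\Gamma^*\Gamma=\one$ one obtains the usual formula for the Berry curvature,
$$
\Tr\bigl(Q\,[\partial_kQ,\partial_\theta Q]\bigr)
\;=\;
\partial_k\Tr(\Gamma^*\partial_\theta\Gamma)-\partial_\theta\Tr(\Gamma^*\partial_k\Gamma)
\;.
$$
The first term on the right integrates to zero. The second contributes the $k$-integral of the difference of $\Tr(\Gamma^*\partial_k\Gamma)$ at $\theta=0$ and $\theta=2\pi$, and this difference is $\Tr(W^*\partial_kW)=\partial_k\ln\det W$. Additivity follows from the same formula for local frames, as its right hand side is a sum over the columns of $\Gamma$.
\hfill $\Box$

\section{Hamiltonians on the half-space}
\label{sec-half}

Let $\widehat{H}(k)$ be the Dirichlet restriction of $H(k)$ to $\ell^2(\NM,\CM^L)$, where $\NM=\{0,1,\ldots\}$, and let $\pi_0:\CM^L\to\ell^2(\NM,\CM^L)$ be the embedding at the site $0$. Fix $E$ in a gap of $H$. The argument $k$ is mostly suppressed, and we write
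$$
h(\theta)\;=\;H(k,\theta)-E
\;.
$$
Scalar products are linear in the second entry. For a Hermitian matrix $M$, the quadratic form is denoted by $M[y]=\langle y|My\rangle$ and the negative spectral projection by $\chi(M<0)$.

\subsection{Decaying solutions}
\label{sec-decaying}

Let us call $\psi\in\ell^2(\NM,\CM^L)$ a decaying solution with boundary values $(u,v)\in\CM^L\oplus\CM^L$ if
$$
\psi_0\;=\;u\;,
\qquad
(\widehat{H}-E)\psi\;=\;\pi_0\,v
\;.
$$
For an arbitrary pair $(u,v)\in\CM^L\oplus\CM^L$, set
\begin{equation}
\label{eq-b}
w\;=\;h(0)^{-1}(v+Au)\;,
\qquad
b(u,v)\;=\;\langle u|v\rangle-h(0)[w]
\;.
\end{equation}
The form $b$ is complex valued, with $\im b(u,v)=\im\langle u|v\rangle$.

\begin{proposi}
\label{prop-neutral}
A decaying solution is determined by its boundary values, and these satisfy $b(u,v)=0$. In particular, $\langle u|v\rangle$ is real.
\end{proposi}

\noindent {\bf Proof.} Extend $\psi$ by zero to $\ZM$. Then $(H(k)-E)\psi$ equals $v$ at the site $0$, equals $Au$ at the site $-1$, and vanishes elsewhere. For $f(\theta)=\sum_{n\geq0}e^{-\imath n\theta}\psi_n$ this reads
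$$
h(\theta)f(\theta)\;=\;v+e^{\imath\theta}Au
\;.
$$
Thus $f$ is smooth, it is determined by $(u,v)$, and $f(0)=w$. The function
$$
h(\theta)[f(\theta)]\;=\;\sum_{n\geq0}e^{\imath n\theta}\,\langle\psi_n|v+e^{\imath\theta}Au\rangle
$$
is real and contains no negative frequencies. It is therefore equal to its constant term $\langle u|v\rangle$. At $\theta=0$ this is the claim.
\hfill $\Box$

\subsection{The edge index}
\label{sec-index}

The next result only serves to define the edge index.

\begin{proposi}
\label{prop-U}
For each $x\in\CM^L$ there is exactly one decaying solution with $u-\imath v=x$. The matrix $U^E(k)$ defined by $U^E(k)\,x=u+\imath v$ is unitary and smooth in $k$ and $E$. If $E$ is not an eigenvalue of $\widehat{H}(k)$ and $\widehat{G}=\pi_0^*(\widehat{H}(k)-E)^{-1}\pi_0$ denotes the Green matrix, then
\begin{equation}
\label{eq-Cayley}
U^E(k)\;=\;(\widehat{G}+\imath\,\one)(\widehat{G}-\imath\,\one)^{-1}
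\;.
\end{equation}
\end{proposi}

\noindent {\bf Proof.} The conditions on $\psi$ amount to $(\widehat{H}-E+\imath\,\pi_0\pi_0^*)\psi=\imath\,\pi_0x$. Cutting one bond changes the invertible operator $H(k)-E$ by a finite rank term, so the self-adjoint operator $\widehat{H}-E$ is Fredholm. Hence $\widehat{H}-E+\imath\,\pi_0\pi_0^*$ is Fredholm of index $0$. By Proposition~\ref{prop-neutral}, every decaying solution satisfies
$$
\|u-\imath v\|^2\;=\;\|u\|^2+\|v\|^2\;=\;\|u+\imath v\|^2
\;,
$$
so that $x=0$ forces $\psi=0$. The operator is thus invertible and $U^E(k)$ is unitary. Since $u+\imath v=2u-x$,
\begin{equation}
\label{eq-U}
U^E(k)\;=\;2\imath\,\pi_0^*\bigl(\widehat{H}(k)-E+\imath\,\pi_0\pi_0^*\bigr)^{-1}\pi_0-\one
\;,
\end{equation}
which is smooth. Finally, \eqref{eq-Cayley} follows from $u=\widehat{G}v$.
\hfill $\Box$

\vspace{.2cm}

Formula \eqref{eq-Cayley}, continued in $E$ through the isolated poles of $\widehat{G}$, is the definition of $U^E(k)$ in \cite{ASV}. The following is therefore the invariant introduced there.

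\begin{defini}
\label{def-index}
The edge index at a gap energy $E$ is $\EI(E)=\Wind(U^E)$.
\end{defini}

If $H$ commutes with a spin component $s^z$ acting on $\CM^L$, then so do $A(k)$ and $B(k)$. Their restrictions to the eigenspace $s^z=l$ define a Hamiltonian $H_l$ of the form \eqref{eq-H}. Its edge indices and Chern numbers are by definition the spin edge indices $\SEI_l$ and the spin Chern numbers $\SCH_l$ of $H$.

\subsection{A congruence for the Bloch matrices}
\label{sec-congruence}

For $\theta\in[0,2\pi]$, define $2L\times2L$ matrices $D(\theta)$, $C(\theta)$ and $K(\theta)=K(\theta)^*$ by
\begin{gather*}
D(\theta)\;=\;\begin{pmatrix}h(\theta)&0\\0&-h(0)\end{pmatrix}
\;,
\qquad
C(\theta)\begin{pmatrix}u\\v\end{pmatrix}\;=\;\begin{pmatrix}u\\u+(e^{\imath\theta}-1)\,w\end{pmatrix}
\;,
\\[.2cm]
K(\theta)[(u,v)]\;=\;\im\bigl(e^{\imath\theta/2}\,b(u,v)\bigr)
\;,
\end{gather*}
with $w$ and $b$ as in \eqref{eq-b}. All three are smooth on the cylinder $\SM^1\times[0,2\pi]$. The matrix $D$ carries the bulk topology. The form $K$ is adapted to the edge: it vanishes on the boundary values of decaying solutions for every $\theta$, and at the ends of the cylinder
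\begin{equation}
\label{eq-Kends}
K(0)[(u,v)]\;=\;\tfrac14\,\|u-\imath v\|^2-\tfrac14\,\|u+\imath v\|^2
\;,
\qquad
K(2\pi)\;=\;-K(0)
\;.
\end{equation}

\begin{proposi}
\label{prop-congruence}
One has
\begin{equation}
\label{eq-congruence}
C(\theta)^*D(\theta)\,C(\theta)\;=\;4\sin(\tfrac{\theta}{2})\,K(\theta)
\;,
\end{equation}
and $K(\theta)$ is invertible for all $\theta\in[0,2\pi]$.
\end{proposi}

\noindent {\bf Proof.} Let $z=e^{\imath\theta}-1=2\imath\sin(\frac{\theta}{2})\,e^{\imath\theta/2}$. Using $h(\theta)-h(0)=zA+\overline{z}A^*$, $h(0)w=v+Au$ and $|z|^2=-2\re z$, one finds
\begin{align*}
h(\theta)[u]-h(0)[u+zw]
&\;=\;
2\re\bigl(z\langle u|Au\rangle\bigr)-2\re\bigl(z\langle u|v+Au\rangle\bigr)-|z|^2\,h(0)[w]
\\
&\;=\;
-2\re\bigl(z\,b(u,v)\bigr)
\;=\;
4\sin(\tfrac{\theta}{2})\,\im\bigl(e^{\imath\theta/2}\,b(u,v)\bigr)
\;.
\end{align*}
This is \eqref{eq-congruence}. For $0<\theta<2\pi$ one has $z\neq0$, so $C(\theta)$ is invertible and hence so is $K(\theta)$. At the two ends, invertibility is clear from \eqref{eq-Kends}.
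\hfill $\Box$

\subsection{Chern numbers as differences of edge indices}
\label{sec-link}

\begin{theo}
\label{theo-main}
Let $H$ be of the form \eqref{eq-H}. For every gap energy $E$, the spectral projection $P_E$ on the bands below $E$ satisfies $\Ch(P_E)=\EI(E)$. Consequently, if $P$ is the spectral projection between two gap energies $E_-<E_+$, then
$$
\Ch(P)\;=\;\EI(E_+)-\EI(E_-)
\;.
$$
When $H$ commutes with $s^z$, also $\SCH_l(P)=\SEI_l(E_+)-\SEI_l(E_-)$ for each eigenvalue $l$ of $s^z$.
\end{theo}

\noindent {\bf Proof.} Consider the smooth projection on $\TM^2$ given by
$$
Q(k,\theta)\;=\;\chi(D<0)\;=\;P_E(k,\theta)\oplus\bigl(\one-P_E(k,0)\bigr)
\;.
$$
It has rank $L$ because the rank of $P_E$ is constant. Its second summand does not depend on $\theta$, so that $\Ch(Q)=\Ch(P_E)$. Let $\Phi(k)\,x=(u,v)$ be the boundary values of the decaying solution with $u-\imath v=x$, and define
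\begin{equation}
\label{eq-frame}
F\;=\;Q\;C\;\chi(K<0)\;\Phi
\;.
\end{equation}
This $2L\times L$ matrix is smooth on $\SM^1\times[0,2\pi]$ since $K$ is invertible. It is a frame of $Q$ as soon as it is injective everywhere.

\vspace{.1cm}

First let $0<\theta<2\pi$ and $x\neq0$. Then $\Phi x\neq0$, and $K[\Phi x]=0$ by Proposition~\ref{prop-neutral}. Thus $\Phi x$ does not lie in the positive spectral subspace of $K$. As $K$ is invertible, $y=\chi(K<0)\Phi x$ is non-zero, and so $K[y]<0$. By \eqref{eq-congruence} also $D[Cy]<0$, which shows $Fx=QCy\neq0$.

\vspace{.1cm}

Next consider the ends. The coordinates $(u\mp\imath v)/\sqrt2$ are orthonormal and diagonalize $K(0)$ by \eqref{eq-Kends}. Hence $\chi(K(0)<0)$ keeps $u+\imath v=U^Ex$ and replaces $u-\imath v$ by $0$, so the first component of $y$ is $\frac12U^Ex$. At $\theta=2\pi$ it is $u-\imath v=x$ that is kept, and the first component of $y$ is $\frac12x$. At both ends $C$ is the map $(u,v)\mapsto(u,u)$. Therefore
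\begin{equation}
\label{eq-jump}
F(k,2\pi)\;=\;\frac12\begin{pmatrix}P_E(k,0)\\ \one-P_E(k,0)\end{pmatrix}
\;,
\qquad
F(k,0)\;=\;F(k,2\pi)\,U^E(k)
\;,
\end{equation}
and both matrices are injective.

\vspace{.1cm}

Proposition~\ref{prop-Stokes} now gives $\Ch(Q)=\Wind(U^E)$, which is the first claim. The second follows by additivity from $P_{E_+}=P_{E_-}+P$, and the third is the second applied to $H_l$.
\hfill $\Box$

\vspace{.2cm}

The next two remarks are not part of the proof. They recover the other descriptions of the edge index given in \cite{ASV}.

\vspace{.2cm}

\noindent {\bf Remark 1.} One has $U^Ex=x$ exactly when $v=0$. Thus $\ker(U^E(k)-\one)$ is isomorphic to the space $\ker(\widehat{H}(k)-E)$ of edge states. Furthermore, the inverse $R$ appearing in \eqref{eq-U} satisfies $\partial_ER=R^2$ and $R-R^*=-2\imath R^*\pi_0\pi_0^*R$. This gives $(U^E)^*\pi_0^*R=-\pi_0^*R^*$ and then $\frac{1}{\imath}(U^E)^*\partial_EU^E=-2\,\pi_0^*R^*R\,\pi_0<0$. Only $E\notin\sigma(H(k))$ at the given $k$ is used here, so \cite[Theorem~1]{ASV} follows as well.
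\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Remark 2.} For invertible $A$, the index is calculated in \cite{ASV} from the contracting plane of the transfer matrix. This plane consists of the vectors $(A\psi_0,\psi_{-1})=(Au,-(A^*)^{-1}v)$, where $\psi_{-1}$ continues the decaying solution by one step. Its stereographic projection is the map $Mu-\imath(M^*)^{-1}v\mapsto Mu+\imath(M^*)^{-1}v$ with $M=A$. Such a map is a well-defined unitary for every invertible $M$, because $\langle u|v\rangle$ is real. The homotopy $M=A|A|^{-t}$, $t\in[0,1]$, deforms it into a conjugate of $U^E$. Its winding number is therefore $\EI(E)$.
\hfill $\diamond$

\section{Models with odd time reversal symmetry}
\label{sec-TRI}

Let $\Theta x=I\overline{x}$ with a real unitary $I$ satisfying $I^2=-\one$, and suppose that $\Theta A(k)=A(-k)\Theta$ and $\Theta B(k)=B(-k)\Theta$. On $\CM^L\oplus\CM^L$ we let $\Theta$ act on both components. It maps decaying solutions at $k$ to decaying solutions at $-k$, so that
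\begin{equation}
\label{eq-TRI}
\Theta\,\Phi(k)\;=\;\Phi(-k)\,\Theta\,U^E(k)\;,
\qquad
U^E(-k)\,\Theta\,U^E(k)\;=\;\Theta
\;.
\end{equation}

\subsection{The $\ZM_2$-indices}

The edge $\ZM_2$-index $\EI_2(E)$ of \cite{ASV} is the parity of the net number $n$ of eigenvalues of $U^E(k)$ which pass through $1$ as $k$ runs over $[0,\pi]$. If $\alpha(k)$ is the sum of the eigenphases of $U^E(k)$, each taken in $[0,2\pi)$, this number is given by
\begin{equation}
\label{eq-n}
\frac{1}{\imath}\int_0^\pi dk\;\partial_k\ln\det U^E(k)\;=\;2\pi n+\alpha(\pi)-\alpha(0)
\;.
\end{equation}
A Kramers pair crossing $1$ transversally at an end point contributes $\pm1$ to $n$, in accordance with the convention of \cite{ASV}. On the bulk side, suppose that $P=P_++P_-$ is an orthogonal sum of smooth projections with $\Theta P_+(k,\theta)=P_-(-k,-\theta)\Theta$. The index $\Ch_2(P)$ of \cite{ASV} is the parity of $\Ch(P_+)$.

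\vspace{.2cm}

The role of Proposition~\ref{prop-Stokes} is now taken by the Pfaffian formula of Fu and Kane \cite{FK}. Let $Q$ be any smooth projection with $\Theta Q(k,\theta)=Q(-k,-\theta)\Theta$. Complex vector bundles over a cylinder are trivial, so $Q$ has an orthonormal frame $\Gamma$ on $\SM^1\times[\pi,2\pi]$. For $\theta\in\{\pi,2\pi\}$, define unitaries $m_\theta(k)=-m_\theta(-k)^t$ by $\Theta\,\Gamma(k,\theta)x=\Gamma(-k,\theta)\,m_\theta(k)\,\overline{x}$, and set
$$
\delta(m)\;=\;\frac{\Pf m(0)}{\Pf m(\pi)}\;\exp\Bigl(\frac12\int_0^\pi dk\;\partial_k\ln\det m(k)\Bigr)
\;,
\qquad
\Delta(Q)\;=\;\delta(m_\pi)\,\delta(m_{2\pi})
\;.
$$
A change of frame $\Gamma\mapsto\Gamma g$ replaces $m(k)$ by $g(-k)^*m(k)\overline{g(k)}$. Due to $\Pf(XmX^t)=\det X\,\Pf m$, this multiplies $\delta(m)$ by $(-1)^{\Wind(g)}$. The winding number of $g$ is the same on both boundary circles, so $\Delta(Q)$ does not depend on the frame. It follows that $\Delta$ is multiplicative for orthogonal sums and equals $1$ on projections independent of $\theta$.

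\subsection{Equality of the $\ZM_2$-indices}

In \cite[Theorem~4]{ASV} the next result is obtained when the gaps stay open along a deformation to a Hamiltonian conserving $s^z$. A $\ZM_2$-correspondence without such a hypothesis is due to Graf and Porta \cite{GP}.

\begin{theo}
\label{theo-Z2}
For odd time reversal symmetry, $\Delta(P_E)=(-1)^{\EI_2(E)}$ at every gap energy $E$. If the spectral projection $P$ between two gap energies $E_-<E_+$ is split as above, then
$$
\Ch_2(P)\;=\;\EI_2(E_+)+\EI_2(E_-)\mod 2
\;.
$$
\end{theo}

\noindent {\bf Proof.} Replacing $(k,u,v)$ by $(-k,\Theta u,\Theta v)$ changes $w$ into $\Theta w$ and $b$ into $\overline{b}$. Hence $\Theta$ intertwines $Q$, $C$ and $K$ in \eqref{eq-frame} at $(k,\theta)$ with the same matrices at $(-k,2\pi-\theta)$. By \eqref{eq-TRI},
$$
\Theta\,F(k,\theta)\;=\;F(-k,2\pi-\theta)\,\Theta\,U^E(k)
\;,
$$
and $\Gamma=F(F^*F)^{-1/2}$ inherits this relation. Thus $m_\pi=I\,\overline{U^E}$, while $m_{2\pi}=I$ by \eqref{eq-jump}. At $k\in\{0,\pi\}$, \eqref{eq-TRI} shows that $U^E(k)$ has an orthonormal eigenbasis of pairs $x_j,\Theta x_j$ with equal eigenvalues. Evaluating the Pfaffians in this basis gives $\Pf m_\pi(k)=e^{-\imath\alpha(k)/2}\Pf I$. Together with \eqref{eq-n}, this shows $\Delta(P_E)=\Delta(Q)=\delta(m_\pi)=(-1)^n$.

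\vspace{.1cm}

By multiplicativity it remains to check that $\Delta(P)=(-1)^{\Ch(P_+)}$. Choose an orthonormal frame $\Gamma_+$ of $P_+$ on $\SM^1\times[0,2\pi]$ and write $\Gamma_+(k,0)=\Gamma_+(k,2\pi)W(k)$. Then $\bigl(\Gamma_+(k,\theta),\,I\,\overline{\Gamma_+(-k,2\pi-\theta)}\,\bigr)$ is an orthonormal frame of $P$. On the circle $\theta=\pi$ it has the form $\bigl(Y(k),I\,\overline{Y(-k)}\bigr)$, for which $m$ is constant. On the circle $\theta=2\pi$ it differs from a frame of this form by $g(k)=\one\oplus\overline{W(-k)}$. Hence $\Delta(P)=(-1)^{\Wind(W)}$, and $\Wind(W)=\Ch(P_+)$ by Proposition~\ref{prop-Stokes}.
\hfill $\Box$

\end{document}
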